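\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the hypoelliptic Poincar\'e inequality]
{A short proof of the Poincar\'e inequality for hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Poincar\'e inequality of Anceschi, Dietert,
Guerand, Loher, Mouhot and Rebucci for weak sub-solutions of Kolmogorov-type
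equations, with any number of commutators and with local or non-local
diffusion. No trajectories are constructed. The equation is tested once against
an explicit function, obtained by cutting off the density of a Gaussian bridge
along a first integral of its velocity field. The same function solves the
hypoelliptic Bogovski\u{\i} problem that these authors left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question at hand}

We study sub-solutions of
\begin{equation}\label{eq:main}
  \cT f+\cA^*\cA f=0,\qquad \cT:=\partial_t+(\sB x)\cdot\nabla_x .
\end{equation}
The operator $\cA$ has rough coefficients and differentiates, possibly to a
fractional order, in only one block $v$ of the variables $x$. Anceschi,
Dietert, Guerand, Loher, Mouhot and Rebucci \cite[Theorem~3]{ADGLMR} proved
that $\|\cA f\|_{L^1}$ alone controls the excess of $f$ in a future cylinder
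over its mean in a past cylinder. This Poincar\'e inequality is the central
step of their quantitative De Giorgi method. Our purpose is to prove it more
simply.

Earlier work follows two lines. The first compares $f$ with a solution of an
equation with smooth coefficients \cite{WZ,GI}, or tests against a solution of
the dual equation \cite{DH}. Localisation then leaves a corrector or an error
term. The second line integrates along trajectories. It was opened by Guerand
and Mouhot \cite{GM} and refined by Niebel and Zacher \cite{NZ}, and the
remaining error terms were removed in \cite{ADGLMR}. The critical trajectories
of Dietert, Mouhot, Niebel and Zacher \cite{DMNZ} streamline the argument
further; see \cite[Theorem~41]{BM} for the local kinetic case. Recent works on
non-local diffusion \cite{Niebel} and on $L^p$ inequalities with several
commutators \cite{AGI} also rest on trajectories.

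We return to the first line and show that the localisation error vanishes
identically if one uses two poles and the right cut-off.

\subsection{Examples of equations}

The model transport operator with $\kappa$ commutators is
\[
  \cT=\partial_t+v\cdot\nabla_{x^{(1)}}+x^{(1)}\cdot\nabla_{x^{(2)}}+\dots
  +x^{(\kappa-1)}\cdot\nabla_{x^{(\kappa)}} .
\]
The model diffusions are $\cA=\sqrt A\,\nabla_v$ and
$\cA=\sqrt a\,(-\Delta_v)^{\beta/2}$, where the symmetric matrix $A(x,t)$ and
the scalar $a(x,t)$ are measurable and lie between $\Lambda^{-1}$ and
$\Lambda$.

\subsection{General assumptions (H)}

The setting is that of \cite{ADGLMR}. Write $z=(x,t)\in\R^{N+1}$ and
$x=(x^{(\kappa)},\dots,x^{(0)})=(x',v)$, with $x^{(i)}\in\R^{d_i}$ and
$v=x^{(0)}$. The matrix $\sB$ satisfies $|\sB|\le\Lambda$ and
\[
  (\sB x)^{(0)}=0,\qquad (\sB x)^{(i)}=\sB_i\,x^{(i-1)}\quad(1\le i\le\kappa),
\]
where each $\sB_i\colon\R^{d_{i-1}}\to\R^{d_i}$ is onto. In particular
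$\tr\sB=0$, so that $\cT^*=-\cT$ and $\det e^{t\sB}=1$.

Fix $\beta\in(0,1]$. Put $D^\beta:=\nabla_v$ if $\beta=1$ (the local case) and
$D^\beta:=(-\Delta_v)^{\beta/2}$ if $\beta<1$ (the non-local case). The linear
operator $\cA$ acts in $v$ and obeys
\begin{align}
  \|\cA\varphi\|_\infty&\lesssim
  \|\nabla_v\varphi\|_\infty^{\beta+\epsilon}\,
  \|\varphi\|_\infty^{1-\beta-\epsilon},\label{eq:upper}\\
  \int|D^\beta\varphi|\dd z&\lesssim\int|\cA\varphi|\dd z,\label{eq:lower}
\end{align}
with $\epsilon=0$ if $\beta=1$ and $0<\epsilon<1-\beta$ otherwise. In
\cite{ADGLMR} these bounds are written for test functions, and
\eqref{eq:lower} is then applied to the sub-solution itself on the ambient
domain. We understand \eqref{eq:lower} in the same way. For the examples above
it holds pointwise.

When $\beta<1$, the expression $D^\beta f$ has its usual distributional
meaning. This presupposes that, for almost every $(x',t)$,
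\begin{equation}\label{eq:tail}
  \int_{\R^{d_0}}|f(x',v,t)|\,(1+|v|)^{-d_0-\beta}\dd v<\infty .
\end{equation}
Constants hidden in $\lesssim$ depend only on $\sB$, the dimensions, $\beta$
and the constants in \eqref{eq:upper}--\eqref{eq:lower}. Any further
dependence is shown as a subscript.

\subsection{Main result}

The future, past and ambient cylinders are
\begin{gather*}
  Q^+:=B_1\times\dots\times B_1\times(-1,0),\qquad
  Q^-:=B_1\times\dots\times B_1\times(-5,-4),\\
  \Omega_R:=B_R\times\dots\times B_R\times V\times(-5,0),
\end{gather*}
where $V=B_R$ in the local case and $V=\R^{d_0}$ in the non-local case. The
ambient domain of \cite{ADGLMR} contains $\Omega_R$ for $R\ge3$.

\begin{definition}
A function $f$ is a \emph{weak sub-solution} of \eqref{eq:main} in an open
cylinder $\Omega$ if $f,\cA f\in L^1_{\mathrm{loc}}(\Omega)$ and
\begin{equation}\label{eq:weak}
  \int_\Omega f\,\cT^*\varphi\dd z\le-\int_\Omega\cA f\cdot\cA\varphi\dd z
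  \qquad\text{for all }0\le\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{definition}

\begin{theorem}[Poincar\'e inequality]\label{thm:poincare}
Assume {\bf (H)}. There is $R$, depending only on $\sB$, such that every
non-negative weak sub-solution $f$ in a cylinder $\Omega\supset\Omega_R$
satisfies
\begin{equation}\label{eq:poincare}
  \int_{Q^+}\Big(f-\frac1{|Q^-|}\int_{Q^-}f\Big)_+\dd z
  \lesssim\int_\Omega|\cA f|\dd z .
\end{equation}
More precisely, with no sign condition on $f$ and without \eqref{eq:lower},
\begin{equation}\label{eq:double}
  \iint_{Q^+\times Q^-}\big(f(z_+)-f(z_-)\big)_+\dd z_+\dd z_-
  \lesssim\int_\Omega\big(|\cA f|+|D^\beta f|\big)\dd z .
\end{equation}
\end{theorem}

The test function is supplied by the following result, in which $\cA$ plays no
role. We write $\|J\|_{C_v^\alpha}$ for the supremum over $(x',t)$ of the
H\"older norm of $J(x',\cdot,t)$, including its sup norm.

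\begin{theorem}[Hypoelliptic Bogovski\u{\i} field]\label{thm:field}
There is $R$, depending only on $\sB$, with the following property. Let
$\psi\in C_c^\infty(Q^+\times Q^-)$ with $0\le\psi\le1$, and let
$\psi_\pm\in C_c^\infty(Q^\pm)$ be its two marginals. Then there are a smooth
function $F\ge0$ and a smooth $\R^{d_0}$-valued field $J$, both compactly
supported in $\{|x|<R\}\times(-5,0)$, such that
\begin{gather}
  \cT^*F-\nabla_v\cdot J=\psi_+-\psi_-,\label{eq:div}\\
  \|F\|_\infty+\|\nabla_vF\|_\infty+\|J\|_{C_v^\alpha}\lesssim_\alpha1
  \qquad\text{for all }\alpha\in(0,1).\label{eq:field}
\end{gather}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The idea that such a field would give the local inequality is from
\cite[Remarks~4(6)]{ADGLMR}, where its existence is posed as an open question.
Taking for $\psi$ a multiple of a tensor product answers that question.
\item In \cite[Section~4]{ADGLMR} the weak Harnack inequality is deduced from
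the statement \eqref{eq:poincare} by known arguments. That deduction is
unaffected, and we do not repeat it.
\end{enumerate}
\end{remarks}

\subsection{Motivation}

The fundamental solution of $\cT-\Delta_v$ is a Gaussian $c\,\rho(t)e^{-S(x,t)}$,
computed by Kolmogorov \cite{Kol} and H\"ormander \cite{Hor}. The product of
the forward kernel from $z_-$ and the backward kernel from $z_+$ is
proportional to the density of the diffusion pinned at both points. Such a
product solves a first-order continuity equation. This goes back to
Schr\"odinger \cite{Sch} and to Nelson's current velocity \cite{Nel}; see
\cite{CGP} for bridges of linear control systems.

The bridge therefore carries a unit mass from $z_-$ to $z_+$ using only $\cT$
and $\nabla_v$, which is what \eqref{eq:div} requires. Its one defect is its
unbounded support. Compactly supported kernels built from level sets of a
single Gaussian are familiar from mean value formulas \cite{GL}. Here we need
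a cut-off adapted to both poles.

\subsection{Strategy of proof}

The proof in \cite{ADGLMR} joins $Q^+$ and $Q^-$ to a third cylinder by curves
driven by $\kappa+1$ singular controls. The endpoint map is inverted with a
Wronskian, a Vandermonde determinant and a pseudo-inverse, and the blow-up of
the inverse is read from cofactors. The exponents of the controls are then
tuned to $\beta$, and different changes of variables are made on the two parts
of each curve. Critical trajectories \cite{DMNZ} replace the powers by
logarithmically oscillating controls, and still require estimates on the
inverse endpoint map.

We replace this construction by one observation. The two phases $S_\pm$ of the
bridge solve $\cT S_\pm=-|\nabla_vS_\pm|^2$. Subtracting the equations and
factoring the difference of squares gives
\[
  (\cT+b\cdot\nabla_v)(S_--S_+)=0,\qquad b:=\nabla_vS_-+\nabla_vS_+ .
\]
Since $b$ is the velocity of the bridge, the factor $e^{-(S_--S_+)}$ in its
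density can be replaced by a compactly supported function of $S_--S_+$, and the
continuity equation still holds exactly. We then average over the two poles, as
in Bogovski\u{\i}'s formula \cite{Bog}. The estimates reduce to the volume of
an ellipsoid and the convergence of $\int_0^5\tau^{-\theta}\dd\tau$ for
$\theta<1$. The computation is the same for all $\kappa$ and all block sizes,
and one test function serves for every $\beta$.

\subsection{Outline}

Section~\ref{sec:test} proves Theorem~\ref{thm:field} by elementary calculus,
without using any of the results quoted above. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:poincare}. Section~\ref{sec:drift} contains two comments on
$\sB$ that are not needed for the proof.

\section{Construction of the test function}\label{sec:test}

\subsection{The case of one pole}

Let $\sP$ be the orthogonal projection of $\R^N$ onto the $v$-coordinates, and
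let
\[
  \sC(t):=\int_0^te^{s\sB}\,\sP\,e^{s\sB^T}\dd s,\qquad t\in\R .
\]
For $\xi\in\R^N$ we have
\begin{equation}\label{eq:gram}
  \sC(t)\xi\cdot\xi=\int_0^t\Big|\xi^{(0)}+\sum_{j=1}^\kappa\frac{s^j}{j!}
  (\sB_j\cdots\sB_1)^T\xi^{(j)}\Big|^2\dd s .
\end{equation}
Each $(\sB_j\cdots\sB_1)^T$ is injective. Hence $\sC(t)$ is positive definite
for $t>0$ and negative definite for $t<0$. For $t\ne0$ set
\[
  S(x,t):=\tfrac14\,\sC(t)^{-1}x\cdot x,\qquad \rho(t):=|\det\sC(t)|^{-1/2}.
\]

\begin{lemma}\label{lem:one}
For $0<|t|\le5$ and $r>0$,
\begin{gather}
  \cT S=-|\nabla_vS|^2,\qquad \rho'=-\rho\,\Delta_vS,\label{eq:HJ}\\
  |x|^2\lesssim|t|\,|S|,\qquad |\nabla_v^2S|\lesssim\frac1{|t|},\qquad
  |\nabla_vS|^2\lesssim\frac{|S|}{|t|},\label{eq:S}\\
  \rho(t)\,\big|\{x:|S(x,t)|\le r\}\big|=c_N\,r^{N/2}.\label{eq:vol}
\end{gather}
\end{lemma}

\begin{proof}
Integrating the derivative of $e^{s\sB}\sP e^{s\sB^T}$ from $0$ to $t$ gives
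$\sC'=\sP+\sB\sC+\sC\sB^T$. With $p:=\nabla_xS=\frac12\sC^{-1}x$, it follows
that
\begin{gather*}
  \partial_tS=-\sC'p\cdot p=-|\sP p|^2-\sB x\cdot p,\\
  \rho'/\rho=-\tfrac12\tr(\sC^{-1}\sC')=-\tfrac12\tr(\sC^{-1}\sP)-\tr\sB
  =-\Delta_vS .
\end{gather*}
This is \eqref{eq:HJ}. The first bound in \eqref{eq:S} follows from
$|\sC(t)|\lesssim|t|$. The matrix $\nabla_v^2S$ is definite, so its norm is at
most $|\Delta_vS|=|\rho'/\rho|$. This is $O(1/|t|)$, because $\det\sC$ is a
polynomial whose only real zero is $t=0$. The Cauchy--Schwarz inequality for
the definite form $S$ gives $|\nabla_vS|^2\le2|\nabla_v^2S|\,|S|$, and hence
the third bound. Finally, \eqref{eq:vol} is the volume of an ellipsoid.
\end{proof}

\subsection{The case of two poles}

Fix $z_\pm=(x_\pm,t_\pm)\in Q^\pm$. For $z=(x,t)$ with $t_-<t<t_+$, put
\[
  w_\pm=(y_\pm,\tau_\pm):=\big(x-e^{(t-t_\pm)\sB}x_\pm,\ t-t_\pm\big),\qquad
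  S_\pm:=S(w_\pm),\qquad \rho_\pm:=\rho(\tau_\pm).
\]
The substitutions $z\mapsto w_\pm$ commute with $\cT$ and $\nabla_v$, so both
pairs $(S_\pm,\rho_\pm)$ satisfy \eqref{eq:HJ}. Since $-5<\tau_+<0<\tau_-<5$,
\[
  U:=S_--S_+=|S_-|+|S_+| .
\]
At time $t=-2$ we have $1\le|\tau_\pm|\le3$. So there is $L$, depending only
on $\sB$, such that $U(x,-2)\le L$ whenever $|x|\le1$. Fix a smooth
$\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,L]$ and to $0$ on
$[L+1,\infty)$. Define
\begin{equation}\label{eq:K}
  K:=\rho_+\rho_-\,\chi(U),\qquad b:=\nabla_vS_-+\nabla_vS_+,\qquad
  m:=\int_{\R^N}K(x,-2)\dd x,
\end{equation}
and extend $K$ and $b$ by zero for $t\notin(t_-,t_+)$. The mass $m$ is a
smooth function of $(z_+,z_-)\in Q^+\times Q^-$, and $m\gtrsim1$ by the choice
of $L$.

Let $\sigma:=|\tau_+\tau_-|$, so that $|\tau_\pm|^{-1}\le5/\sigma$. Where
$U\le L+1$, the bounds \eqref{eq:S} give
\begin{equation}\label{eq:supp}
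  |y_\pm|\lesssim|\tau_\pm|^{1/2},\qquad
  |\nabla_vS_\pm|\lesssim\sigma^{-1/2},\qquad
  |\nabla_v^2S_\pm|\lesssim\sigma^{-1}.
\end{equation}
By the first of these, we can fix $R\ge3$, depending only on $\sB$, such that
$K=0$ for $|x|\ge R-1$.

\begin{lemma}\label{lem:two}
For every $\varphi\in C^\infty(\R^{N+1})$,
\begin{equation}\label{eq:rep}
  \varphi(z_+)-\varphi(z_-)
  =\frac1m\int_{\R^{N+1}}\big(\cT\varphi+b\cdot\nabla_v\varphi\big)K\dd z .
\end{equation}
\end{lemma}

\begin{proof}
For $t_-<t<t_+$, the identities \eqref{eq:HJ} give
\[
  \cT U=|\nabla_vS_+|^2-|\nabla_vS_-|^2=-b\cdot\nabla_vU,\qquad
  (\rho_+\rho_-)'=-\rho_+\rho_-\,\nabla_v\cdot b .
\]
Therefore $\cT K+\nabla_v\cdot(bK)=0$, and
\[
  \frac{\mathrm d}{\mathrm dt}\int\varphi K\dd x
  =\int\big(\cT\varphi+b\cdot\nabla_v\varphi\big)K\dd x .
\]
Taking $\varphi=1$ shows that $K(\cdot,t)/m$ is a probability density for each
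$t\in(t_-,t_+)$. By \eqref{eq:supp}, its support shrinks to $x_\pm$ as
$t\to t_\pm$, and the right-hand side is $O(\sigma^{-1/2})$, which is
integrable in $t$. Integrating from $t_-$ to $t_+$ gives \eqref{eq:rep}.
\end{proof}

\subsection{Averaging over the poles}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Set
\[
  F(z):=\iint\frac\psi m\,K(z)\dd z_+\dd z_-,\qquad
  J(z):=\iint\frac\psi m\,(bK)(z)\dd z_+\dd z_- .
\]
Then $F\ge0$, and both have compact support in $\{|x|<R\}\times(-5,0)$.

\smallskip
\emph{The bounds.} Let $M:=\rho_+\rho_-$ where $t_-<t<t_+$ and $U\le L+1$, and
$M:=0$ elsewhere. By \eqref{eq:supp},
\[
  K\le M,\qquad |\nabla_vK|+|bK|\lesssim\sigma^{-1/2}M,\qquad
  |\nabla_v(bK)|\lesssim\sigma^{-1}M .
\]
For fixed $z$, the maps $z_\pm\mapsto w_\pm$ preserve Lebesgue measure.
Moreover $M$ vanishes unless both $|S_+|$ and $|S_-|$ are at most $L+1$. Hence
\eqref{eq:vol} gives, uniformly in $z$,
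\begin{equation}\label{eq:M}
  \iint\sigma^{-\theta}M\dd z_+\dd z_-
  \lesssim\Big(\int_0^5\tau^{-\theta}\dd\tau\Big)^2<\infty
  \qquad(0\le\theta<1).
\end{equation}
The cases $\theta=0$ and $\theta=\frac12$ bound $F$, $\nabla_vF$ and $J$.

For the H\"older bound, let $r>0$ and split the integral defining $J$ as
$J_1+J_2$, according to whether $\sigma\le r^2$ or $\sigma>r^2$. The splitting
does not depend on $x$. With $\theta=\frac{1+\alpha}2$, we have
$\sigma^{-1/2}\le r^\alpha\sigma^{-\theta}$ in the first part and
$\sigma^{-1}\le r^{\alpha-1}\sigma^{-\theta}$ in the second. So \eqref{eq:M}
gives $|J_1|\lesssim_\alpha r^\alpha$ and
$|\nabla_vJ_2|\lesssim_\alpha r^{\alpha-1}$. Thus $J$ changes by
$O(r^\alpha)$ when $v$ moves a distance $r$, which proves \eqref{eq:field}.

\smallskip
\emph{Smoothness and the equation.} Take $(w_+,w_-)$ as the variables of
integration. Then $K$ and $bK$ become integrable functions with bounded
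support that do not depend on $z$. The point $z$ enters only through the
$C_c^\infty$ function $\psi/m$, evaluated at
$z_\pm=(e^{-\tau_\pm\sB}(x-y_\pm),\,t-\tau_\pm)$. Hence $F$ and $J$ are smooth.
Finally, multiply \eqref{eq:rep} by $\psi$ and integrate in $(z_+,z_-)$. By
Fubini's theorem,
\[
  \int\varphi\,(\psi_+-\psi_-)\dd z
  =\int\big(F\,\cT\varphi+J\cdot\nabla_v\varphi\big)\dd z
\]
for every smooth $\varphi$. This is \eqref{eq:div}.
\end{proof}

\section{Proof of the Poincar\'e inequality}\label{sec:proof}

We may assume that the right-hand side of \eqref{eq:double} is finite. Let
$\psi$, $F$ and $J$ be as in Theorem~\ref{thm:field}. By \eqref{eq:div}, and by
\eqref{eq:weak} with $\varphi=F$,
\begin{equation}\label{eq:test}
\begin{aligned}
  \iint\big(f(z_+)-f(z_-)\big)\psi\dd z_+\dd z_-
  &=\int_\Omega f\,\big(\cT^*F-\nabla_v\cdot J\big)\dd z\\
  &\le-\int_\Omega\cA f\cdot\cA F\dd z-\int_\Omega f\,\nabla_v\cdot J\dd z .
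\end{aligned}
\end{equation}
For the first term, \eqref{eq:upper} and \eqref{eq:field} give
$\|\cA F\|_\infty\lesssim1$. For the second we claim that
\begin{equation}\label{eq:J}
  \Big|\int_\Omega f\,\nabla_v\cdot J\dd z\Big|
  \lesssim\int_\Omega|D^\beta f|\dd z .
\end{equation}
In the local case this is an integration by parts, since
$\|J\|_\infty\lesssim1$.

In the non-local case it is a standard Riesz potential estimate, similar to
the one in \cite[Section~3]{ADGLMR}. For almost every $(x',t)$, the function
$u:=f(x',\cdot,t)$ satisfies \eqref{eq:tail}, and
$g:=D^\beta u\in L^1(\R^{d_0})$. Since $\beta<d_0$, the Riesz kernel
$k(v)=c\,|v|^{\beta-d_0}$ is a fundamental solution of $D^\beta$
\cite[Chapter~V, \S1]{Stein}. As $k*g\in L^1+L^\infty$, the difference $u-k*g$
satisfies \eqref{eq:tail}, and it is annihilated by $D^\beta$. Its Fourier
transform is thus supported at the origin, so it is a polynomial. By
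\eqref{eq:tail} and $\beta<1$, it is constant. Consequently
\[
  \int u\,\nabla_v\cdot J\dd v=\int g\;k*(\nabla_v\cdot J)\dd v .
\]
Integrating by parts and using \eqref{eq:field} with $\alpha=1-\beta/2$, we
find
\begin{align*}
  |k*(\nabla_v\cdot J)(v)|
  &=\Big|\int\nabla k(h)\cdot\big(J(v-h)-J(v)\big)\dd h\Big|\\
  &\lesssim\int_{\R^{d_0}}\frac{\min(1,|h|^{1-\beta/2})}{|h|^{d_0+1-\beta}}\dd h
  \lesssim1 .
\end{align*}
Integration in $(x',t)$ gives \eqref{eq:J}.

The left-hand side of \eqref{eq:test} is therefore
$\lesssim\int_\Omega(|\cA f|+|D^\beta f|)$, uniformly in $\psi$. Its supremum
over all $\psi\in C_c^\infty(Q^+\times Q^-)$ with $0\le\psi\le1$ is the
left-hand side of \eqref{eq:double}, so \eqref{eq:double} holds. Jensen's
inequality in $z_-$ and \eqref{eq:lower} then give \eqref{eq:poincare}. (If
$f\ge0$ has infinite mean on $Q^-$, the left-hand side of \eqref{eq:poincare}
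is zero.) This proves Theorem~\ref{thm:poincare}. \qed

\section{Comments on the drift matrix}\label{sec:drift}

\subsection{The size of the ambient cylinder}

Our choice of $L$ and $R$ involves only $\kappa$, $|\sB|$ and a bound for
$\sC(t)^{-1}$ on $1\le|t|\le3$. By \eqref{eq:gram}, the last is controlled by
$\kappa$ and the norms of right inverses of the $\sB_i$. If $\Lambda$ also
bounds these norms, then $R$ depends only on $\kappa$ and $\Lambda$, as stated
in \cite{ADGLMR}.

That statement has to be read in this way. Take $\kappa=d_0=d_1=1$,
$\sB_1=\delta>0$ and $\cA=\partial_v$. Then $f=\exp(x^{(1)}-\delta Rt)$ is a
sub-solution in $\{|v|<R\}$ with $\cA f=0$, and for fixed $R$ it violates
\eqref{eq:poincare} once $\delta$ is small. For $\kappa\ge2$ and any $\beta$,
the same example can be placed in the block $x^{(\kappa)}$. In the remaining
case, $\kappa=1$ and $\beta<1$, the right inverse does not affect the radius.
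Indeed $v$ is then unrestricted, and one can apply Theorem~\ref{thm:field}
after an invertible linear contraction in $v$ that turns $\sB_1$ into
$(\Lambda\,\mathrm{Id}\ \ 0)$.

\subsection{General drifts}

The proof extends to every constant matrix $\sB$ for which $\sC(t)$ is
definite when $t\ne0$, that is, under the Kalman--H\"ormander condition. An
extension of this kind is suggested in \cite[Remarks~4(3)]{ADGLMR}. In
Lemma~\ref{lem:one}, $\det\sC$ is now analytic rather than polynomial, and
$\rho'/\rho=-\Delta_vS-\tr\sB$, so \eqref{eq:S} still holds. After multiplying
$K$ by $e^{t\tr\sB}$ we again have $\cT^*K=\nabla_v\cdot(bK)$, and hence
Lemma~\ref{lem:two}. The Jacobians of $z_\pm\mapsto w_\pm$ become
$e^{\tau_\pm\tr\sB}$, which are bounded above and below. The rest of the proof
is unchanged.

\end{document}
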